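\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Lag}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Geometrically taut foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a transversely oriented $C^0$ foliation of a closed oriented 3-manifold, all of whose leaves are dense, is isotopic to a foliation by minimal surfaces for a smooth Riemannian metric. No transverse smoothness is assumed.

When the foliation has no invariant transverse measure, we show that the conclusion holds for a nonempty open set of metrics. The resulting foliations by minimal surfaces survive every small perturbation of the metric.
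\end{abstract}

\maketitle

\section{Introduction}

In \cite{Sullivan}, Sullivan showed that a $C^2$ foliation is taut exactly when there is a Riemannian metric in which all of its leaves are minimal; see also \cite{Hass}. The metric is assembled from the tangent plane field of the foliation, so the construction gives nothing smoother than that plane field. Many foliations of 3-manifolds are only known to be $C^0$. In low regularity, Kazez and Roberts \cite{KR} separated three notions of tautness defined by closed transversals, and proved that they agree up to isotopy. They list Sullivan's condition as a fourth notion, {\sl geometric tautness}, but do not derive it from the others. Even for a smooth foliation, it is not clear which metrics can occur. Describing them is Question~4.1 of Calegari's problem list \cite{problems}.

In this paper we treat both problems for foliations all of whose leaves are dense. We show in Theorem~\ref{sullivan} that every such $C^0$ foliation $\F$ is isotopic to a foliation by minimal surfaces for a {\sl smooth} metric.

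The main result is that this conclusion is usually stable. Let $\mathcal S(\F)$ be the set of smooth metrics for which $\F$ is isotopic to a foliation by uniformly stable minimal surfaces. By Theorem~\ref{open} this set is open, and by Theorem~\ref{nonempty} it is nonempty if and only if $\F$ has no invariant transverse measure. That condition holds whenever $\F$ has nontrivial holonomy or the manifold does not fiber over the circle. It holds, for example, for the weak foliations of transitive Anosov flows (Corollary~\ref{examples}). The existence of an open set of metrics appears to be new even when $\F$ is smooth.

This behavior is quite different from that of compact leaves. For a generic metric, closed minimal surfaces are nondegenerate \cite{White}, so they cannot be the fibers of a fibration. The closest earlier result that we know is Moser's theorem \cite{Moser2} that linear foliations of a torus with Diophantine slope persist. It is proved by KAM methods. In general one finds on a torus only a lamination \cite{Moser1}, which can have gaps \cite{Bangert}. Gromov \cite{Gromov} studied the persistence of abstract laminations by minimal submanifolds, particularly in negative curvature. The point here is that the perturbed leaves remain disjoint and continue to fill the manifold.

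The proof has three parts. In \S\ref{harmonic} a harmonic measure is used to change the smooth structure, so that the distance between neighboring leaves is nearly a harmonic function. This idea is due to Thurston for foliated circle bundles (see \cite{AMN}), and to Deroin, Kleptsyn, Navas and Parwani \cite{DKNP} for actions on the line. Harmonic measures also underlie Zung's construction of transverse Reeb flows \cite{Zung}. In \S\ref{critical} all leaves are moved at once to solve a penalized elliptic equation. As in Moser's theory, a gap between the new leaves would have finite volume. A Poincar\'e inequality on the leaves rules this out, and the divergence theorem then forces the penalty to vanish. In \S\ref{minimal} the equation is obtained as a limit of minimal surface equations.

Density of the leaves is used in an essential way, and we make no claim about other taut foliations. Nor do we decide whether a hyperbolic metric can belong to $\mathcal S(\F)$.

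\section{Definitions}

Throughout, $M$ is a closed, connected, oriented, smooth 3-manifold. Foliations have codimension one and are transversely oriented, and isotopies are through homeomorphisms. We use the smoothness classes of Definition~2.1 of \cite{KR}. In particular, a $C^{1,0}$ foliation has $C^1$ leaves and a continuous tangent plane field. A foliation {\sl has dense leaves} if every leaf is dense. Invariant transverse measures are understood to be nonzero and locally finite.

\begin{definition}
Let $g$ be a smooth metric and let $\F$ be a $C^{1,0}$ foliation by minimal surfaces, with unit normal $n$ and second fundamental form $\mathrm{II}$. The foliation is {\sl uniformly stable} if there is $c>0$ such that
$$\int_L |\nabla w|^2-\big(|\mathrm{II}|^2+\mathrm{Ric}(n,n)\big)w^2\ \ge\ c\int_L w^2$$
for every leaf $L$ and every compactly supported smooth function $w$ on $L$.

For a $C^0$ foliation $\F$, let $\mathcal S(\F)$ be the set of smooth metrics for which $\F$ is isotopic to a uniformly stable foliation by minimal surfaces.
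\end{definition}

Leaves will be described as graphs along a flow.

\begin{definition}
Let $\Phi=\{\phi_s\}$ be a smooth flow, generated by a nowhere zero vector field $Z$, that preserves a smooth volume form $\mu$. Put $\omega=Z\lrcorner\mu$. {\sl Flow coordinates} are local coordinates $(x,z)$, with $x$ in a closed disk $D\subset\R^2$, in which $Z=\partial/\partial z$ and $\omega=dx_1\wedge dx_2$. We use the flow to let $z$ range over all of $\R$.

If $\F$ is transverse to $\Phi$, a {\sl flow box} is an embedded region $h_0(x)\le z\le h_1(x)$ filled by plaques $z=h_\tau(x)$, $0\le\tau\le1$, where $h_\tau$ increases with $\tau$.
\end{definition}

We always work with finitely many flow boxes whose interiors cover $M$. Every sufficiently short orbit segment then lies in one of them, at a definite distance from its boundary. A change of flow coordinates is locally of the form $(x,z)\mapsto(\psi(x),z+c(x))$, with $\psi$ area preserving. In the coordinates $(x,\tau)$ it is locally of the form $(x,\tau)\mapsto(\psi(x),\vartheta(\tau))$. From now on, integrals over leaves are taken with respect to $\omega$, and $\nabla$ and $\dv$ are taken along leaves in the coordinates $x$.

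\begin{definition}
A foliation transverse to $\Phi$ is a {\sl Harnack foliation} if its plaques are smooth and, for each $k$, there is a constant $C_k$ such that in each of the flow boxes
\begin{equation}\label{harnack}
\|h_{\tau'}-h_\tau\|_{C^k(D)}\le C_k\min_D\,(h_{\tau'}-h_\tau)\qquad\text{for }\tau<\tau'.
\end{equation}
\end{definition}

For a Harnack foliation, the $k$-jet of the leaf through $p$ is a Lipschitz function of $p$.

\begin{definition}
Let $\mathcal P\to M$ be the affine bundle of planes transverse to $Z$. It has coordinates $(x,z,\xi)$, where $\xi$ stands for the plane $dz=\xi\cdot dx$. A {\sl Lagrangian} is a smooth function $\Lag$ on $\mathcal P$. Its {\sl Euler--Lagrange expression} on a graph $z=y(x)$ is
$$E_\Lag[y]=\Lag_z(x,y,\nabla y)-\dv\big(\Lag_\xi(x,y,\nabla y)\big).$$
Its {\sl Jacobi coefficients} on that graph are
$$\sigma=\Lag_{\xi\xi}(x,y,\nabla y),\qquad b=\Lag_{zz}(x,y,\nabla y)-\dv\big(\Lag_{z\xi}(x,y,\nabla y)\big).$$
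\end{definition}

These describe the first and second variation of $\int\Lag\,\omega$ in the direction of $Z$, so they do not depend on the flow coordinates. For a foliation $\F$, we write $E_\Lag[\F]$ for the function on $M$ obtained by evaluating on the leaf through each point. The linearization of $E_\Lag$ is $w\mapsto-\dv(\sigma\nabla w)+bw$. Hence, for two graphs with difference $w=\tilde y-y$,
\begin{equation}\label{meanvalue}
E_\Lag[\tilde y]-E_\Lag[y]=-\dv(\hat\sigma\nabla w)+\hat b\,w,
\end{equation}
where $\hat\sigma$ and $\hat b$ are the averages of the Jacobi coefficients of the graphs $y+tw$, $0\le t\le1$.

\begin{definition}
Let $\sigma$ and $b$ be bounded coefficients on the leaves of $\F$, with $\sigma$ uniformly positive definite. The pair $(\sigma,b)$ is {\sl coercive} if there is $c>0$ such that
$$Q_{\sigma,b}(w):=\int_L\sigma(\nabla w,\nabla w)+bw^2\ \ge\ c\int_Lw^2$$
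for every leaf $L$ and every compactly supported Lipschitz function $w$ on $L$.
\end{definition}

Coercivity survives uniformly small changes of the coefficients, since a change of size $\epsilon$ gives $Q_{\sigma',b'}\ge(1-C\epsilon)Q_{\sigma,b}-C\epsilon\int w^2$. We will use it together with the following consequence of integration by parts. If $w\ge0$ satisfies $-\dv(\sigma\nabla w)+bw\le0$ on $L$, and $\chi$ is Lipschitz with compact support, then
\begin{equation}\label{cutoff}
Q_{\sigma,b}(\chi w)\le\int_Lw^2\,\sigma(\nabla\chi,\nabla\chi).
\end{equation}

\begin{example}\label{area}
A metric $g$ defines the Lagrangian $\mathcal A_g$ whose value on a plane is the ratio of its area form to $\omega$. The Hessian $(\mathcal A_g)_{\xi\xi}$ is positive definite, and $E_{\mathcal A_g}$ vanishes exactly on minimal surfaces. On a minimal leaf, $Q_{\sigma,b}(w)$ is the second variation of area for the normal displacement $g(Z,n)w$. Thus a foliation by minimal surfaces is uniformly stable if and only if its Jacobi coefficients are coercive.

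A smooth 2-form $\beta$ defines a Lagrangian, also written $\beta$, whose value on a plane is the ratio of $\beta$ to $\omega$. It is affine in $\xi$, and $E_\beta$ is the function $d\beta/\mu$. In particular, constant Lagrangians have $E=0$.
\end{example}

The last definition is the hypothesis of the perturbation theorem in \S\ref{critical}.

\begin{definition}\label{adapted}
Let $\F$ be a Harnack foliation, and let $\Lag_0$ be a Lagrangian with positive definite Hessian in $\xi$. Let $\sigma,b$ be its Jacobi coefficients along $\F$, and let $f=E_{\Lag_0}[\F]$, which is a Lipschitz function. We say that $\Lag_0$ is {\sl adapted} to $\F$ if there is a continuous function $\kappa$ on $M$ such that $Zf\le\kappa$ almost everywhere and $(\sigma,b-\kappa)$ is coercive.
\end{definition}

\section{Standard foliation lemmas}

The results of this section are familiar for smooth foliations. We prove them in the regularity that we need, using the elliptic estimates of \cite{GT}. The first generalizes the fact that the mean curvature of a foliation has integral zero.

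\begin{lemma}\label{divergence}
Let $\G$ be a foliation transverse to $\Phi$ whose plaques are $C^2$ and vary continuously in the $C^2$ topology. Then $\int_ME_\Lag[\G]\,\mu=0$ for every Lagrangian $\Lag$.
\end{lemma}

\begin{proof}
The integral is linear in $\Lag$, so we may assume that $\Lag$ is supported over the interior of one flow box, with plaques $y_\tau$. Put $I(\tau)=\int_D\Lag(x,y_\tau,\nabla y_\tau)\,dx$. For $\tau<\tau'$ and $w=y_{\tau'}-y_\tau$,
$$I(\tau')-I(\tau)=\int_0^1\!\!\int_DE_\Lag[y_\tau+tw]\,w\,dx\,dt.$$
As $\tau'-\tau\to0$, the function $E_\Lag[y_\tau+tw]$ differs uniformly little from the value of $E_\Lag[\G]$ at $(x,y_\tau+tw)$. The right side is therefore the integral of $E_\Lag[\G]$ over the slab between the two plaques, up to $o(1)$ times the volume of the slab. Summing over finer and finer partitions of $[0,1]$ shows that $\int_ME_\Lag[\G]\,\mu=I(1)-I(0)=0$.
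\end{proof}

\begin{lemma}\label{dense}
Let $\F$ be transverse to $\Phi$ and have dense leaves. For each $\epsilon>0$ there is $R$ such that every ball of radius $R$ in a leaf meets every orbit segment of length $\epsilon$.
\end{lemma}

\begin{proof}
By compactness there are finitely many small flow boxes such that every orbit segment of length $\epsilon$ crosses all the plaques of one of them. Each point of $M$ is joined to the interior of each of these boxes by a path in its leaf. Nearby points are joined to it by paths of nearly the same length, so the lengths can be bounded uniformly.
\end{proof}

The next lemma is a form of Plante's averaging argument \cite{Plante}.

\begin{lemma}\label{poincare}
Let $\F$ be transverse to $\Phi$ and have no invariant transverse measure. Then $(\sigma,0)$ is coercive for every continuous positive definite $\sigma$.
\end{lemma}

\begin{proof}
If not, there are compactly supported functions $w_j$ on leaves with $\int w_j^2=1$ and $\int|\nabla w_j|^2\to0$. A subsequence of the measures $w_j^2\omega$ converges to a probability measure $m$ on $M$. Let $\varphi$ be supported in a flow box, and continuous together with its $x$-derivatives. Then
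$$\int\frac{\partial\varphi}{\partial x_i}\,dm=-2\lim_j\int\varphi\, w_j\frac{\partial w_j}{\partial x_i}=0.$$
Hence $m=dx\,d\nu(\tau)$ in each box. Coordinate changes preserve $dx$, so the measures $\nu$ form an invariant transverse measure.
\end{proof}

The Lipschitz regularity in the last lemma goes back to Solomon \cite{Solomon}.

\begin{lemma}\label{minimalharnack}
A $C^{1,0}$ foliation by minimal surfaces for a smooth metric is a Harnack foliation with respect to some smooth volume preserving flow.
\end{lemma}

\begin{proof}
In any smooth coordinates in which the plaques are graphs, they solve the minimal surface equation and have locally bounded gradient. Interior estimates bound all of their derivatives. The difference of two plaques is then a positive solution of a linear elliptic equation with uniformly smooth coefficients. The Harnack inequality and Schauder estimates give \eqref{harnack} on smaller boxes.

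It remains to find the flow. By \eqref{harnack} the unit normal $n$ is Lipschitz. Its divergence in $M$ is, up to sign, the mean curvature, and so vanishes almost everywhere. Thus $n\lrcorner\mathrm{vol}_g$ is a continuous closed 2-form, positive on the leaves. Smoothing it gives a smooth closed 2-form $\omega$ that is positive on the leaves. Define $Z$ by $Z\lrcorner\mathrm{vol}_g=\omega$.
\end{proof}

\section{Harmonic coordinates}\label{harmonic}

We now put an arbitrary foliation with dense leaves into Harnack position. Call a function or tensor {\sl leafwise smooth} if all of its $x$-derivatives exist and are continuous in $(x,\tau)$.

We use the following theorem of Garnett \cite{Garnett}, in the form proved by Candel \cite{Candel} for compact foliated spaces. Given a leafwise smooth metric, there is a probability measure on $M$, called {\sl harmonic}, that in each flow box has the form
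$$u(x,\tau)\,d\mathrm{Area}(x)\,d\nu(\tau),$$
where $u(\cdot,\tau)$ is a positive harmonic function for $\nu$-almost every $\tau$.

\begin{prop}\label{straighten}
Let $\F$ be a $C^0$ foliation with dense leaves. After an isotopy, $\F$ is a Harnack foliation with respect to a smooth volume preserving flow, and there is a leafwise smooth positive definite tensor $\sigma_0$ such that in each flow box
\begin{equation}\label{nearlyharmonic}
\dv\big(\sigma_0(\cdot,\tau)\nabla(h_{\tau'}-h_\tau)\big)=o(h_{\tau'}-h_\tau)
\end{equation}
uniformly as $\tau'\downarrow\tau$.

If $\F$ has an invariant transverse measure, the isotopy can be chosen so that $\F$ is defined by a smooth closed 1-form $\alpha$ with $\alpha(Z)=1$.
\end{prop}

\begin{proof}
There are no compact leaves, so $\F$ is topologically taut by Lemma~3.3 of \cite{KR}. By \cite{leafwise} and Corollary~6.2 of \cite{KR}, we may isotope $\F$ to be $C^{\infty,0}$ and transverse to a smooth volume preserving flow. We retain only the orbits of this flow and the coordinates $(x,\tau)$.

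Coordinate changes have the product form $(\psi(x),\vartheta(\tau))$. Leafwise smooth partitions of unity therefore exist, and we can choose a leafwise smooth metric with area form $\omega$. Let $\sigma_0$ be the dual metric, so that the Laplacian is $\dv(\sigma_0\nabla\,\cdot\,)$. Choose a harmonic measure. In the second case of the proposition, take it to be the product of $\omega$ and the invariant measure, so that $u=1$.

The support of the measure is closed and saturated, and so equals $M$. No leaf has positive measure. Indeed, such a leaf would carry an integrable positive harmonic function. By the Harnack inequality this function would tend to zero at infinity, contrary to the maximum principle. Hence each $\nu$ has full support and no atoms.

Take the flow boxes inside slightly larger ones, and normalize $u$ to be $1$ at the center of each plaque. The Harnack inequality and Schauder estimates give
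\begin{equation}\label{ubound}
\|u(\cdot,t)\|_{C^k(D)}\le C_k\min_Du(\cdot,t).
\end{equation}
Define a new height function by
$$z=h_\tau(x)=\int_0^\tau u(x,t)\,d\nu(t).$$
This is continuous, smooth in $x$, and strictly increasing in $\tau$. So $(x,z)$ is a topological chart, and in it the harmonic measure is $dx\,dz$.

Let $(x',z')$ be an overlapping chart of the same kind. Since $x'=\psi(x)$ preserves area, $dz$ and $dz'$ agree along almost every orbit segment of the overlap, and by continuity along every one. Hence locally $z'=z+c(x)$. Evaluating on a single plaque shows that $c$ is smooth. These charts thus define a new smooth structure on $M$. In it $Z=\partial/\partial z$ is a smooth vector field, and it preserves the smooth volume form $dx\,dz$.

Integrating \eqref{ubound} over $\tau\le t\le\tau'$ gives \eqref{harnack}. The left side of \eqref{nearlyharmonic} equals
$$\int_\tau^{\tau'}\dv\big((\sigma_0(\cdot,\tau)-\sigma_0(\cdot,t))\nabla u(\cdot,t)\big)\,d\nu(t),$$
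so \eqref{nearlyharmonic} follows from \eqref{ubound} and the continuity of $\sigma_0$ and its derivatives. When $u=1$, the functions $h_\tau$ and $c$ are constant, and we take $\alpha=dz$.

Finally, a homeomorphism between closed smooth 3-manifolds is isotopic to a diffeomorphism \cite{Munkres,EK}. Apply this to the identity map from the new smooth structure to the old one, and use the diffeomorphism to transport everything back to $M$.
\end{proof}

\begin{prop}\label{existsadapted}
Let $\F$ be as in the conclusion of Proposition~\ref{straighten}, and suppose that it has no invariant transverse measure. Then $\F$ has an adapted Lagrangian that is a quadratic polynomial in $\xi$.
\end{prop}

\begin{proof}
We first show that for any $\epsilon>0$ there is a {\sl smooth} tensor $\sigma$ on $TM/Z$ that is within $\epsilon$ of $\sigma_0$, together with its first derivatives along the leaves. By a smooth partition of unity it suffices to approximate one entry of $\sigma_0$ in one flow box.

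Label the plaques by their heights over the center of $D$. By \eqref{harnack}, the map $(x,\tau)\mapsto(x,z)$ is then bi-Lipschitz. Piecewise linear interpolation in $\tau$ approximates the given entry, and its first derivatives along leaves, by a Lipschitz function $s$. Let $P$ be the slope of $\F$, which is Lipschitz, and let $D_i=\partial/\partial x_i+P_i\,\partial/\partial z$ be differentiation along the leaves. For a mollifier $k$ of radius $r$,
$$D_i(k*s)(p)-(k*D_is)(p)=\int k(p-p')\big(P_i(p)-P_i(p')\big)\,\frac{\partial s}{\partial z}(p')\,dp'=O(r).$$
Since $D_is$ is continuous, $k*s$ is the required approximation when $r$ is small.

Now choose any smooth section $a$ of $\mathcal P$, and put
$$\Lag_0=\tfrac12\,\sigma(\xi-a,\xi-a).$$
Its Jacobi coefficients along $\F$ are $\sigma$ and a continuous function $b$. Let $f=E_{\Lag_0}[\F]$, and let $w=h_{\tau'}-h_\tau$ be the difference of two nearby plaques. By \eqref{harnack},
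$$f(x,h_{\tau'})-f(x,h_\tau)=-\dv(\sigma\nabla w)+bw+O(w^2),$$
where $\sigma$ and $b$ are evaluated on the plaque $\tau$. By \eqref{harnack} and \eqref{nearlyharmonic},
$$|\dv(\sigma\nabla w)|\le C\epsilon w+o(w),$$
with $C$ independent of $\sigma$. Dividing by $w$ and letting $\tau'\downarrow\tau$ gives $Zf\le b+C\epsilon$ almost everywhere.

Set $\kappa=b+C\epsilon$. Then $(\sigma,b-\kappa)=(\sigma,-C\epsilon)$ is uniformly close to $(\sigma_0,0)$, which is coercive by Lemma~\ref{poincare}. So $\Lag_0$ is adapted when $\epsilon$ is small.
\end{proof}

The function $b$ involves transverse derivatives of $\sigma$ and may be very large. This does no harm, because it cancels in $b-\kappa$.

\section{Approximating foliations by critical foliations}\label{critical}

This section proves the following perturbation theorem.

\begin{thm}\label{perturb}
Let $\F$ be a Harnack foliation with dense leaves, let $\Lag_0$ be adapted to $\F$, and let $\mathcal N$ be a compact neighborhood of $T\F$ in $\mathcal P$. There are a smooth 2-form $\beta$ and a number $\delta>0$ with the following property. If $\Lag$ is a Lagrangian with
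$$\|\Lag-(\Lag_0-\beta)\|_{C^4(\mathcal N)}\le\delta,$$
then $\F$ is isotopic to a $C^{1,0}$ foliation $\G$, transverse to $\Phi$ and with smooth leaves, such that $E_\Lag[\G]=0$ and the Jacobi coefficients of $\Lag$ along $\G$ are coercive. If $E_{\Lag_0}[\F]=0$, one may take $\beta=0$.
\end{thm}

We fix notation for the proof. Let $f,\sigma,b,\kappa$ be as in Definition~\ref{adapted}. Three small numbers $1\ge\eta\ge\rho\ge\delta>0$ will be chosen, in that order. The letter $C$ denotes constants that are independent of these numbers and of $\Lag$.

By Lemma~\ref{divergence}, $\int f\mu=0$. Mollify $f$ in flow coordinates, patch with a partition of unity, and subtract the mean. Since $f$ is Lipschitz and $\kappa$ is continuous, this produces a smooth function $f_\delta$ with
\begin{equation}\label{fdelta}
|f_\delta-f|\le\delta,\qquad Zf_\delta\le\kappa+\delta,\qquad |df_\delta|\le C,\qquad\int_Mf_\delta\,\mu=0.
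\end{equation}
Choose $\beta$ with $d\beta=f_\delta\mu$. If $f=0$, take $f_\delta=0$ and $\beta=0$. Given $\Lag$ as in the theorem, write $E_*$ for the Euler--Lagrange expression of $\Lag+\beta$. This Lagrangian is within $\delta$ of $\Lag_0$, and
$$E_\Lag=E_*-f_\delta.$$
Fix a constant $\Lambda$, independent of $\delta$, with $\Lambda\ge\sup|b|+\sup|Zf_\delta|+2$. Put
$$\Gamma(p,s)=f_\delta(\phi_sp)+\Lambda s.$$
This function is strictly increasing in $s$.

Let $X^k$ be the Banach space of functions on $M$ whose restrictions to plaques are uniformly bounded in $C^{k,1/2}$. No transverse continuity is required. Let $\mathcal B$ be the closed ball of radius $\eta$ in $X^2$. A function $v\in\mathcal B$ moves the plaque $h_\tau$ to the graph
$$y_\tau=h_\tau+v(\cdot,\tau).$$
We write $E_*(v)\in X^0$ for the function whose restriction to that plaque is $E_*[y_\tau]$.

Suppose that $v,\tilde v\in\mathcal B$, and that two plaques $\tau\le\tau'$ come within $2\eta$ of each other. Apply \eqref{meanvalue} to $E_*$ and the graphs $y_\tau$ and $\tilde y_{\tau'}$. By \eqref{harnack} both graphs are within $C\eta$ of $h_\tau$ in $C^2$, so the coefficients satisfy
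\begin{equation}\label{close}
|\hat\sigma-\sigma|+|\hat b-b|\le C\eta,\qquad\|\hat\sigma\|_{C^1}\le C.
\end{equation}
Put $\kappa_\eta(p)=\eta+\max_{|s|\le\eta}\kappa(\phi_sp)$, which tends uniformly to $\kappa$ as $\eta\to0$. We take $\eta$ so small that \eqref{close} implies:
\begin{enumerate}
\item[(a)] $\hat\sigma$ is uniformly positive definite, and $\hat b+\Lambda\ge1$;
\item[(b)] the pair $(\hat\sigma,\hat b-\kappa_\eta)$ is coercive.
\end{enumerate}

The maximum principle will be applied to functions whose extrema need not be attained. This is legitimate because bounded sets in $C^{2,1/2}(D)$ are precompact in $C^2(D)$. Along a sequence of points approaching the extremum, a subsequence of the restrictions to plaques converges in $C^2$ to a function with an interior extremum.

Let $\Theta$ be the set of functions $M\to[-\rho,0]$ that are $1$-Lipschitz on plaques.

\begin{lemma}\label{resolvent}
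If $\eta$ and then $\rho$ are small enough, then for each $\theta\in\Theta$ there is a unique $v=T\theta\in\mathcal B$ with
$$E_*(v)+\Lambda v=\Gamma(\cdot,\theta).$$
\end{lemma}

\begin{proof}
The operator $Jw=-\dv(\sigma\nabla w)+(b+\Lambda)w$ is an isomorphism from $X^2$ to $X^0$. Indeed, $b+\Lambda\ge1$, so it can be inverted on each leaf by solving Dirichlet problems on an exhaustion. The maximum principle and Schauder estimates give uniqueness and uniform bounds.

Consider the map $N(v)=E_*(v)-f+\Lambda v$ from $\mathcal B$ to $X^0$. We have $\|N(0)\|\le C\delta$, and the derivative of $N$ is everywhere within $C\eta$ of $J$. For small $\eta$, the contraction mapping principle shows that $N$ is injective and that its image contains the ball of radius $\eta/C$ about $N(0)$.

By \eqref{fdelta}, the function $\Gamma(\cdot,\theta)-f$ is bounded by $C\rho$ and has Lipschitz constant at most $C$ on plaques. Its norm in $X^0$ is therefore at most $C\sqrt\rho$. For small $\rho$ it lies in the image of $N$.
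\end{proof}

To keep the leaves in order, write $v\preceq\tilde v$ if
$$v(p)\le s+\tilde v(\phi_sp)\qquad\text{for all }p\in M\text{ and }s\ge0.$$
In a flow box this says that $y_\tau\le\tilde y_{\tau'}$ whenever $\tau\le\tau'$.

\begin{lemma}\label{compare}
If $\theta,\tilde\theta\in\Theta$ and $\theta\preceq\tilde\theta$, then $T\theta\preceq T\tilde\theta$.
\end{lemma}

\begin{proof}
Let $v=T\theta$ and $\tilde v=T\tilde\theta$. In a flow box the equation for $v$ reads
$$E_*[y_\tau]+\Lambda y_\tau=f_\delta(x,h_\tau+\theta)+\Lambda(h_\tau+\theta).$$
The function $f_\delta(x,z)+\Lambda z$ increases with $z$. So if the plaques $\tau\le\tau'$ come within $2\eta$ of each other, the difference $w=\tilde y_{\tau'}-y_\tau$ satisfies
\begin{equation}\label{super}
-\dv(\hat\sigma\nabla w)+(\hat b+\Lambda)w\ge0.
\end{equation}
Let $m$ be the infimum of $s+\tilde v(\phi_sp)-v(p)$ over $p\in M$ and $s\ge0$, and suppose that $m<0$. Along a minimizing sequence $s\le2\eta$, so $p$ and $\phi_sp$ lie well inside a common flow box. The corresponding functions $w$ are all at least $m$. A subsequence converges in $C^2$ to a function with an interior minimum equal to $m$. By (a), this contradicts \eqref{super}.
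\end{proof}

Let $\Pi:\R\to[-\rho,0]$ be the nearest point projection. It is nondecreasing and $1$-Lipschitz, so composing with $\Pi$ preserves $\preceq$ and carries $\mathcal B$ into $\Theta$.

\begin{lemma}\label{penalized}
There is $v\in\mathcal B$ with $v\preceq v$ and
\begin{equation}\label{pen}
E_*(v)+\Lambda v=\Gamma(\cdot,\Pi v).
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta_0=0$, $v_j=T\theta_j$ and $\theta_{j+1}=\Pi v_j$. Since $\theta_1\le0$, we have $\theta_1\preceq\theta_0$. By Lemma~\ref{compare} and induction, $v_{j+1}\preceq v_j$ for all $j$. In particular the sequence $v_j$ is nonincreasing. It is bounded in $X^2$, so it converges in $C^2$ on each plaque to some $v\in\mathcal B$. Both assertions pass to the limit.
\end{proof}

Fix this $v$. The next two lemmas show that the moved leaves neither open gaps nor merge.

\begin{lemma}\label{nogaps}
In each flow box, the map $\tau\mapsto y_\tau$ is continuous in the $C^2$ topology.
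\end{lemma}

\begin{proof}
Since $y_\tau$ is nondecreasing in $\tau$, the limits
$$v^\pm(p)=\lim_{s\to0^\pm}v(\phi_sp)$$
exist, and $v^-\le v\le v^+$. The corresponding convergence of plaques is in $C^2$. Hence $v^+$ and $v^-$ belong to $\mathcal B$ and satisfy \eqref{pen}. It suffices to show that $w=v^+-v^-$ vanishes.

Fix a leaf $L$. In a flow box, $w(x,\tau)$ is the jump at $\tau$ of the bounded monotone function $\tau\mapsto y_\tau(x)$. The sum of these jumps is uniformly bounded. Integrating over $D$ and summing over the boxes gives $\int_Lw<\infty$. Since $w$ is bounded, $\int_Lw^2<\infty$.

Because $\Gamma$ is increasing in $s$, \eqref{fdelta} gives
$$\Gamma(\cdot,\Pi v^+)-\Gamma(\cdot,\Pi v^-)\le\Gamma(\cdot,v^+)-\Gamma(\cdot,v^-)\le(\Lambda+\kappa_\eta)w.$$
Subtracting the equations for $v^+$ and $v^-$ therefore yields
$$-\dv(\hat\sigma\nabla w)+(\hat b-\kappa_\eta)w\le0.$$
The leaf $L$ is complete, so there are compactly supported cutoff functions $\chi_j$ that increase to $1$ and satisfy $|\nabla\chi_j|\le1/j$. By (b) and \eqref{cutoff},
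$$c\int_L\chi_j^2w^2\le\frac{C}{j^2}\int_Lw^2$$
for some $c>0$. Letting $j\to\infty$ gives $w=0$.
\end{proof}

\begin{lemma}\label{homeo}
The maps $H_t(p)=\phi_{tv(p)}(p)$, $0\le t\le1$, form an isotopy of $M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{nogaps}, $v$ is continuous. We claim that for each $p$ the nondecreasing function $s\mapsto s+v(\phi_sp)$ is strictly increasing.

Let $U$ be the set of points $p$ for which this function is constant near $s=0$. Suppose that $y_\tau$ and $y_{\tau'}$ agree at an interior point of $D$, where $\tau<\tau'$. Their difference is nonnegative and satisfies \eqref{super}, so it vanishes identically by the strong maximum principle. It follows that $U$ is open and saturated. Since all leaves are dense, $U$ is empty or equal to $M$. In the second case $s+v(\phi_sp)$ would be constant for all $s\in\R$, which is impossible because $v$ is bounded. This proves the claim.

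Each function $s\mapsto s+tv(\phi_sp)$ is therefore strictly increasing and onto $\R$. So $H_t$ is a continuous bijection of $M$.
\end{proof}

It remains to remove the projection $\Pi$ from \eqref{pen}. The key point is that it cannot be active on both sides.

\begin{lemma}\label{oneside}
If $\delta$ is small enough, then either $v\le0$ on all of $M$, or $v\ge-\rho$ on all of $M$.
\end{lemma}

\begin{proof}
By \eqref{meanvalue}, $E_*(v)-E_*(0)=Av$, where $A=-\dv(\hat\sigma\nabla\,\cdot\,)+\hat b$ has coefficients satisfying \eqref{close}. Also $E_*(0)=f+O(\delta)=\Gamma(\cdot,0)+O(\delta)$. Thus \eqref{pen} becomes
$$(A+\Lambda)v=\Gamma(\cdot,\Pi v)-\Gamma(\cdot,0)+O(\delta).$$
The right side is at most $C\delta$, since $\Pi v\le0$. By (a) and the maximum principle, $v\le C_1\delta$ for a constant $C_1\ge1$.

The right side is also at most $C(|v|+\delta)$ in absolute value. The function $w=2C_1\delta-v$ satisfies $w\ge C_1\delta$ and $w\ge|v|$, so $|Aw|\le Cw$. Hence $w$ is a positive solution of a uniformly elliptic linear equation with bounded coefficients.

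Let $R$ be given by Lemma~\ref{dense} for $\epsilon=\rho/2$. Suppose that $v(p_0)>0$ for some $p_0$. Then $w(p_0)\le2C_1\delta$. By the Harnack inequality, $v\ge-C_R\delta$ on the ball of radius $R$ about $p_0$ in its leaf, with $C_R$ independent of $\delta$. Every point of $M$ has the form $\phi_sp$, with $p$ in this ball and $0\le s\le\rho/2$. Since $v\preceq v$,
$$v(\phi_sp)\ge v(p)-s\ge-C_R\delta-\rho/2.$$
This is at least $-\rho$ once $\delta\le\rho/(2C_R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perturb}]
Let $\G=H_1(\F)$. By Lemmas~\ref{nogaps} and~\ref{homeo}, this is a foliation isotopic to $\F$, transverse to $\Phi$, whose plaques vary continuously in $C^2$. By \eqref{pen},
$$E_\Lag[\G]\circ H_1=E_*(v)-f_\delta\circ H_1=\Gamma(\cdot,\Pi v)-\Gamma(\cdot,v).$$
This is nonnegative if $v\le0$, and nonpositive if $v\ge-\rho$. So by Lemma~\ref{oneside}, the continuous function $E_\Lag[\G]$ does not change sign. Its integral is zero by Lemma~\ref{divergence}. Hence $E_\Lag[\G]=0$, and the leaves are smooth by elliptic regularity.

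The map $H_1$ identifies the leaves of $\F$ with those of $\G$ and preserves the coordinates $x$. Under this identification, the Jacobi coefficients of $\Lag$ along $\G$ are $(\hat\sigma,\ \hat b-(Zf_\delta)\circ H_1)$, where $\hat\sigma$ and $\hat b$ satisfy \eqref{close}. Since $(Zf_\delta)\circ H_1\le\kappa_\eta$, they are coercive by (b).
\end{proof}

\section{Foliations by minimal surfaces}\label{minimal}

We now apply Theorem~\ref{perturb} to area.

\begin{thm}\label{open}
If $\F$ is a $C^0$ foliation with dense leaves, then $\mathcal S(\F)$ is open in the $C^4$ topology on smooth metrics.
\end{thm}

\begin{proof}
Let $g\in\mathcal S(\F)$, and isotope $\F$ to a uniformly stable foliation by $g$-minimal surfaces. By Lemma~\ref{minimalharnack} it is a Harnack foliation. By Example~\ref{area}, the Lagrangian $\mathcal A_g$ is adapted to it, with $f=0$ and $\kappa=0$. Theorem~\ref{perturb} therefore applies, with $\beta=0$, to $\mathcal A_{g'}$ for every $g'$ that is sufficiently $C^4$ close to $g$.
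\end{proof}

\begin{thm}\label{nonempty}
Let $\F$ be a $C^0$ foliation with dense leaves. Then $\mathcal S(\F)$ is nonempty if and only if $\F$ has no invariant transverse measure.
\end{thm}

\begin{proof}
Suppose that there is no invariant transverse measure. By Propositions~\ref{straighten} and~\ref{existsadapted}, we may assume that $\F$ is a Harnack foliation with an adapted quadratic Lagrangian $\Lag_0$. Choose $\mathcal N$, let $\beta$ and $\delta$ be given by Theorem~\ref{perturb}, and put $\Lag_1=\Lag_0-\beta$. This is again a quadratic polynomial in $\xi$ with positive definite Hessian. In particular it is bounded below, and $1+2\epsilon\Lag_1$ is positive on $\mathcal P$ for small $\epsilon>0$.

Representing a plane by its bivector identifies each fiber of $\mathcal P$ with the affine hyperplane $\{\omega=1\}$ in $\Lambda^2T_pM$. The polynomial $1+2\epsilon\Lag_1$ then extends uniquely to a positive definite quadratic form on $\Lambda^2T_pM$. In dimension three, every such form is induced by a unique inner product on $T_pM$, which depends smoothly on the form. So there is a smooth metric $g_\epsilon$ with
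$$\mathcal A_{g_\epsilon}=\sqrt{1+2\epsilon\Lag_1}.$$
As $\epsilon\to0$, the Lagrangians $\Lag=(\mathcal A_{g_\epsilon}-1)/\epsilon$ converge to $\Lag_1$ in $C^4(\mathcal N)$. Theorem~\ref{perturb} applies to $\Lag$ for small $\epsilon$. The Euler--Lagrange expression and Jacobi coefficients of $\Lag$ are those of $\mathcal A_{g_\epsilon}$ divided by $\epsilon$. Hence $g_\epsilon\in\mathcal S(\F)$.

Conversely, suppose that $\F$ is a uniformly stable foliation by minimal surfaces and has an invariant transverse measure $\nu$. By Lemma~\ref{minimalharnack}, $\F$ is a Harnack foliation. As in the proof of Proposition~\ref{straighten}, $\nu$ has full support and no atoms. Let $w(p)$ be the time for which the orbit of $p$ must be followed to cover $\nu$-measure $\epsilon$. This is a positive continuous function on $M$, and it tends uniformly to zero with $\epsilon$.

By the invariance of $\nu$, the restriction of $w$ to a plaque is the difference of two plaques. Both are minimal, so $-\dv(\hat\sigma\nabla w)+\hat bw=0$ by \eqref{meanvalue}. For small $\epsilon$, \eqref{harnack} shows that $(\hat\sigma,\hat b)$ is uniformly close to the Jacobi coefficients of area, and is therefore coercive. Since $w$ lies between two positive constants, \eqref{cutoff} gives $c'>0$ with
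$$c'\int_L\chi^2\le\int_L|\nabla\chi|^2$$
for all compactly supported Lipschitz functions $\chi$ on a leaf $L$. This forces the area of balls in $L$ to grow exponentially. But by Proposition~\ref{straighten}, $\F$ is homeomorphic to a foliation defined by a closed 1-form, so its leaves have polynomial growth \cite{Plante}. This is a contradiction.
\end{proof}

The extension of Sullivan's theorem now follows.

\begin{thm}\label{sullivan}
Every $C^0$ foliation with dense leaves is isotopic to a foliation by minimal surfaces for a smooth Riemannian metric. If the foliation has no invariant transverse measure, this holds for every metric in a nonempty $C^4$ open set.
\end{thm}

\begin{proof}
If there is no invariant transverse measure, apply Theorems~\ref{open} and~\ref{nonempty}. Otherwise, by Proposition~\ref{straighten}, we may assume that the foliation is smooth and transverse to a smooth volume preserving flow. Choose a smooth metric in which $Z$ is the unit normal and $\omega$ restricts to the area form of the leaves. The volume form of this metric is $\mu$. So the unit normal is divergence free, and the leaves are minimal.
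\end{proof}

\begin{cor}\label{examples}
Let $\F$ be a $C^0$ foliation with dense leaves. Suppose that $\F$ has nontrivial holonomy, or that $M$ does not fiber over the circle. Then $\F$ is isotopic to a foliation by minimal surfaces for each metric in a nonempty open set, and in particular for some real analytic metric.

This applies to every foliation with dense leaves of a rational homology sphere, and to every transversely oriented weak foliation of a transitive Anosov flow.
\end{cor}

\begin{proof}
If $\F$ had an invariant transverse measure, then by Proposition~\ref{straighten} it would be isotopic to the kernel of a nowhere zero closed 1-form. It would then have no holonomy, and $M$ would fiber \cite{Tischler}. So Theorem~\ref{sullivan} provides the open set, and real analytic metrics are dense among smooth ones. Rational homology spheres do not fiber. The weak foliations of a transitive Anosov flow have dense leaves, and they have nontrivial holonomy along each closed orbit.
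\end{proof}

\end{document}
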